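\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathcal{H}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Col}{Col}

\title{Alternating knots with colorings of bounded modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the Exponent Conjecture for Jacobians of graphs and find exactly where it fails in the plane: infinitely many prime alternating links have a coloring group annihilated by $n$ if and only if $n$ is not one of $1,\dotsc,7,9,11,13,15,19$. Moreover, every direct sum of sufficiently large finite cyclic groups is the coloring group of a prime alternating link.
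\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

In a paper published in 2018, Gaudet, Jensen, Ranganathan, Wawrykow, and Weisman \cite{GJRWW} asked which finite abelian groups are Jacobians of graphs. They proposed the following restriction, which we will call the Exponent Conjecture.

\begin{conj}[Exponent Conjecture]\label{conj}
For each $n$, only finitely many biconnected graphs have a Jacobian of exponent at most $n$.
\end{conj}

For planar graphs this is a question about Fox colorings. Biconnected planar graphs are the Tait graphs of prime alternating links, and the Jacobian is the link's {\it coloring group}, the first homology of its double branched cover. Call the exponent of this group the {\it modulus} of the link. Mattman and Solis \cite{MS}, proving a conjecture of Harary and Kauffman \cite{HK}, showed that when the coloring group is $\Z/p$, with $p$ prime, a non-trivial $p$-coloring of a reduced alternating diagram never repeats a color. In particular, there are at most $p$ crossings. Bakshi, Guo, Montoya-Vega, Mukherjee, and Przytycki \cite{BGMMP} removed the hypothesis on the group, as proposed in \cite{APS}: any two arcs of a reduced alternating diagram of a prime link of modulus $n$ are distinguished by some $n$-coloring. Conjecture~\ref{conj} predicts that the bound on the number of crossings survives as well.

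The conjecture is known for exponents two and three; see \cite{GJRWW,LLQZ}. We know of no earlier counterexample. We will show that it is false, and we will settle the planar question for every $n$.

\begin{thm}\label{thm:main}
There are infinitely many prime alternating links (equivalently, biconnected planar graphs) of modulus dividing $n$ if and only if
\[
n\notin\{1,2,3,4,5,6,7,9,11,13,15,19\}.
\]
\end{thm}

For odd $n$ the links are knots. Thus, infinitely many prime alternating knots have an elementary abelian $p$-group as coloring group exactly when $p=17$ or $p\ge 23$. Our construction also shows that, once small cyclic factors are set aside, primeness places no restriction on the group.

\begin{thm}\label{thm:realize}
\textup{(a)} If $n\ge17$, $n\ne19$, and $\gcd(n,6)=1$, then, for every $k\ge 1$, some prime alternating knot has coloring group $(\Z/n)^k$.

\textup{(b)} There is a constant $n_0$ such that every group $\Z/n_1\oplus\dotsb\oplus\Z/n_k$ with all $n_i\ge n_0$ is the coloring group of a prime alternating link.
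\end{thm}

The examples contain many Conway spheres. For polyhedral diagrams the conjecture is true, with a quadratic bound.

\begin{thm}\label{thm:poly}
An alternating link of modulus $n$ with a simple, $3$-connected Tait graph has at most $n^2/2$ crossings.
\end{thm}

To describe the proofs, we regard the Tait graph as an electrical network, in the manner of Brooks, Smith, Stone, and Tutte \cite{BSST}. A colouring is then a harmonic function with values in $\Q/\Z$, and a tangle is a network with two terminals. To each tangle we attach a pair of integers, its type, recording the voltage and current of its smallest integral potential.

When the modulus is bounded, a potential can drive current through only a bounded number of edges. So, a large graph must contain large pieces that carry no current. The simplest way to shield a piece from current is a balanced Wheatstone bridge. We find three such bridges that are also balanced over $\Q/\Z$. Splicing two links along one of them adds their coloring groups, just as a connected sum would, but the result is prime. For the exceptional moduli we show that there is no room for the shielding. Here, as in \cite{MS}, the tool is a maximum principle. We combine it with a planarity argument that goes back to Tutte \cite{Tutte}.

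The paper is arranged as follows. Section~\ref{sec-prelim} translates the problem into the language of graphs and proves two lemmas on tangles. In Section~\ref{sec-bridges}, we introduce the bridges and construct the infinite families. In Section~\ref{sec-pockets}, we study the pieces that carry no current and obtain finiteness for the twelve exceptional moduli. Section~\ref{sec-proofs} assembles the proofs of the three theorems.

\section{Preliminaries}\label{sec-prelim}

We begin with the dictionary between links and graphs, for which \cite{Lick} is a general reference. Two lemmas on tangles follow.

Our graphs are finite, connected, and loopless, and they may have parallel edges. A graph is {\it biconnected} if it has at least two edges and no cut vertex. For a function $g$ from the vertices to an abelian group, put
\[
\Delta g(x)=\sum_{\text{edges } xy}\bigl(g(x)-g(y)\bigr).
\]
We say $g$ is {\it harmonic} at $x$ if $\Delta g(x)=0$. Orient the edges arbitrarily and write $\nabla g(e)=g(x)-g(y)$ for an edge $e$ from $x$ to $y$. For rational valued functions,
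\begin{equation}\label{eq:green}
\sum_x g(x)\,\Delta h(x)=\sum_e \nabla g(e)\,\nabla h(e)=\sum_x h(x)\,\Delta g(x).
\end{equation}

The {\it Jacobian} $\Jac(G)$ is the group of integer functions with sum zero, modulo the functions $\Delta g$ with $g$ integer valued. Its order is the number of spanning trees of $G$, and we call its exponent the {\it modulus} of $G$. Its character group is
\[
\Col(G)=\{g\colon V(G)\to\Q/\Z \mid \Delta g=0\}/\text{constants},
\]
so that $\Col(G)\cong\Jac(G)$.

Let $G$ be a Tait graph of a connected alternating diagram. The Goeritz matrix of the diagram is a reduced Laplacian of $G$, so the coloring group of the link is $\Jac(G)$. The other Tait graph is the planar dual of $G$, which therefore has the same Jacobian. The link is a knot exactly when $\Jac(G)$ has odd order. By Menasco \cite{Men}, a reduced alternating diagram of a non-trivial link represents a prime, non-split link if and only if it is connected and its Tait graph is biconnected. By \cite{Kauff,Mura,Thistle}, the number of edges of $G$ is then the crossing number. Thus, we may work entirely with biconnected planar graphs.

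A {\it tangle} is a connected graph $T$ with two distinct {\it terminals} $a$ and $b$ such that adding a new edge $ab$ gives a biconnected planar graph. The remaining vertices are {\it inner}. Replacing an edge of a biconnected planar graph by a tangle yields another biconnected planar graph. Conversely, suppose a biconnected planar graph $G$ is the union of two edge-disjoint subgraphs $T$ and $T'$, each containing an edge, that have exactly two vertices in common. Then both are tangles with those two vertices as terminals. We call $G=T\cup T'$ a {\it splitting}, $T$ a {\it side} of $G$, and $T'$ the {\it complement} of $T$.

Up to scale and an additive constant, there is just one non-constant rational function on a tangle $T$ that is harmonic at the inner vertices. The {\it potential} $\phi$ of $T$ is this function, normalized so that $\phi(b)=0$, $\phi(a)>0$, and the values are integers with greatest common divisor one. The {\it type} of $T$ is
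\[
(d,j)=\bigl(\phi(a),\,\Delta\phi(a)\bigr),
\]
the {\it drop} and the {\it current}. It does not depend on the order of the terminals. By \eqref{eq:green},
\begin{equation}\label{eq:energy}
\sum_{e\in T}\nabla\phi(e)^2=dj.
\end{equation}
Note that $d$ and $j$ need not be coprime. A $4$-cycle with opposite terminals has type $(2,2)$.

Given a splitting, we can draw $G$ so that $T$ and $T'$ lie in complementary disks. The planar dual then has a splitting with the same partition of the edges. Duality exchanges gradients and flows, so it turns a side of type $(d,j)$ into a side of type $(j,d)$.

Our first lemma is the maximum principle.

\begin{lemma}\label{lem:max}
Let $T$ have potential $\phi$ and type $(d,j)$. Then $0<\phi(x)<d$ for every inner vertex $x$, and $j>0$. For $0<v<d$, each of the sets $\{\phi>v\}$ and $\{\phi<v\}$ induces a connected subgraph.
\end{lemma}

\begin{proof}
If $\phi\ge d$ at some inner vertex, then the maximum of $\phi$ is attained at an inner vertex. By harmonicity, it is attained throughout the component of $T-\{a,b\}$ containing that vertex, and at all neighbors of that component. Since $T$ is a tangle, $b$ is such a neighbor, which is absurd. The lower bound is similar, and $j>0$ follows.

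In the same way, if a component of $\{\phi>v\}$ did not contain $a$, then its largest value would spread to all of $T$. So, $\{\phi>v\}$ is connected, and likewise $\{\phi<v\}$.
\end{proof}

The second lemma shows that each splitting contributes a divisor of the modulus.

\begin{lemma}\label{lem:junction}
Let $G=T\cup T'$ be a splitting with sides of types $(d,j)$ and $(d',j')$. If the modulus of $G$ divides $n$, then so does
\[
N=dj'+d'j.
\]
In particular, $dj\le n^2/4$.
\end{lemma}

\begin{proof}
Let $\phi$ and $\phi'$ be the two potentials, and let $\psi$ equal $d'\phi$ on $T$ and $d\phi'$ on $T'$. Then $\Delta\psi=N(\delta_a-\delta_b)$, where $\delta_x$ is the indicator function of $x$.

Let $e$ be an edge of $T$, from $x$ to $y$. By hypothesis, there is an integer function $g$ on $G$ with $\Delta g=n(\delta_x-\delta_y)$. It is harmonic at the inner vertices of $T'$, so on $T'$ it is a constant plus $t\phi'$. As the values of $\phi'$ have no common factor, $t$ is an integer. Applying \eqref{eq:green} to $g$ and $\psi$ gives $Ntd'=nd'\,\nabla\phi(e)$. Thus, $N$ divides $n\nabla\phi(e)$ for every edge $e$ of $T$. The numbers $\nabla\phi(e)$ have no common factor, so $N$ divides $n$. Finally, $d+j\le N\le n$.
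\end{proof}

\section{The Main Result on Bridges}\label{sec-bridges}

In this section we construct the infinite families. The plan is to find small graphs of the desired modulus and then to string them together by an operation that adds coloring groups. We treat even moduli separately at the end.

For a tangle $T$, let $\H(T)$ be the group of $\Q/\Z$-valued functions that are harmonic at the inner vertices, modulo constants. For $g\in\H(T)$, put $D(g)=g(a)-g(b)$ and $J(g)=\Delta g(a)=-\Delta g(b)$. For a splitting, we then have
\begin{equation}\label{eq:glue}
\Col(T\cup T')=\{(g,g')\in\H(T)\oplus\H(T') \mid D(g)=D(g'),\ J(g)+J(g')=0\}.
\end{equation}

A tangle is {\it rational} if it is built from a single edge by repeatedly adding an edge in parallel or in series. These operations change the type $(d,j)$ to $(d,j+d)$ and $(d+j,j)$, respectively. By the Euclidean algorithm, the types of rational tangles are exactly the pairs of coprime positive integers. We write $R(d,j)$ for a rational tangle of type $(d,j)$.

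Neither operation changes $\H$, since, in the series case, the value at the new terminal is forced. Hence, each element of $\H(R(d,j))$ is $t\phi$ for a unique {\it parameter} $t\in\Q/\Z$, and
\[
D(t\phi)=dt,\qquad J(t\phi)=jt.
\]
By \eqref{eq:glue} and the Smith normal form,
\begin{equation}\label{eq:cyclic}
\Col\bigl(R(d,j)\cup R(d',j')\bigr)\cong\Z/(dj'+d'j).
\end{equation}

We will say that two types are {\it partners} if they form one of the pairs
\[
\{(3,4),(2,3)\},\qquad \{(3,2),(4,3)\},\qquad \{(5,4),(4,5)\}.
\]

\begin{prop}\label{prop:splice}
Let $G_1=T\cup R(\alpha)$ and $G_2=T'\cup R(\beta)$ be splittings, where $\alpha$ and $\beta$ are partners. Then there is a biconnected planar graph $G$, having $T$ and $T'$ as disjoint sides, with
\[
\Col(G)\cong\Col(G_1)\oplus\Col(G_2).
\]
\end{prop}

\begin{proof}
Let $a_1,a_2$ be the terminals of $T$ and $b_1,b_2$ those of $T'$. Join $a_1$ to each of $b_1$ and $b_2$ by a copy of $R(d,j)$, and join $a_2$ to each of them by a copy of $R(d',j')$. These four {\it arms} form a balanced Wheatstone bridge. The resulting graph $G$ is $K_4$ with its edges replaced by tangles, so it is biconnected and planar. Put $\sigma=dj'+d'j$. We choose the arms from the table below, exchanging the roles of $G_1$ and $G_2$ if necessary.
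\[
\begin{array}{cc|cc|cc}
(d,j)&(d',j')&\sigma&2dj&\alpha=(\sigma,2jj')&\beta=(2dd',\sigma)\\ \hline
(1,1)&(1,2)&3&2&(3,4)&(2,3)\\
(1,1)&(2,1)&3&2&(3,2)&(4,3)\\
(2,1)&(1,2)&5&4&(5,4)&(4,5)
\end{array}
\]

An element of $\Col(G)$ restricts to $g\in\H(T)$, to $g'\in\H(T')$, and to parameters $x,y,z,w$ on the arms $a_1b_1$, $a_1b_2$, $a_2b_1$, $a_2b_2$. Here each arm is oriented from its $a$ end to its $b$ end. The drops around the bridge must be consistent, and the total current leaving $T$ must vanish. That is,
\begin{equation}\label{eq:arms}
d(x-y)=d'(z-w),\qquad j(x+y)+j'(z+w)=0.
\end{equation}
The remaining conditions for these data to define an element of $\Col(G)$ are
\begin{equation}\label{eq:ports}
\begin{aligned}
D(g)&=dx-d'z, &\quad J(g)&=-j(x+y),\\
D(g')&=d(y-x), & J(g')&=jx+j'z.
\end{aligned}
\end{equation}

The $2\times4$ coefficient matrix of \eqref{eq:arms} has $2dj$ and $\sigma$ among its $2\times2$ minors. These are coprime, so the matrix maps $\Z^4$ onto $\Z^2$. Its solutions over $\Q/\Z$ are therefore obtained by tensoring its integer kernel with $\Q/\Z$. That kernel has rank two and contains
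\[
(j',j',-j,-j)\quad\text{and}\quad(-d',d',-d,d).
\]
These two vectors have minors $-2dj$ and $-\sigma$, so they are a basis. Thus, the solutions of \eqref{eq:arms} are
\[
(x,y,z,w)=s\,(j',j',-j,-j)+t\,(-d',d',-d,d),
\]
with $s,t\in\Q/\Z$ uniquely determined. Substituting in \eqref{eq:ports}, we find
\[
D(g)=\sigma s,\quad J(g)+2jj's=0,\qquad\quad D(g')=2dd't,\quad J(g')+\sigma t=0.
\]
By \eqref{eq:glue}, the first two equations say that $(g,s)\in\Col(G_1)$, and the last two say that $(g',t)\in\Col(G_2)$.
\end{proof}

To repeat this operation, we need graphs with two rational sides. A {\it seed of kind $[\alpha,\beta]$} is a biconnected planar graph with edge-disjoint sides $R(\alpha)$ and $R(\beta)$.

\begin{cor}\label{cor:chain}
For $i=1,\dotsc,r$, let $G_i$ be a seed of kind $[\alpha_i,\beta_i]$. Suppose $\beta_i$ and $\alpha_{i+1}$ are partners for each $i<r$. Then $\Col(G_1)\oplus\dotsb\oplus\Col(G_r)$ is the coloring group of a biconnected planar graph.
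\end{cor}

\begin{proof}
Apply proposition~\ref{prop:splice} $r-1$ times. When $G_i$ is attached, its side $R(\beta_i)$ is untouched and remains available for the next step.
\end{proof}

\noindent\textbf{Remark:}
The graph $R(2,3)\cup R(3,4)$ has seven edges and coloring group $\Z/17$. Each splice removes seven edges and inserts six. So, for every $r$ there is a prime alternating knot with $6r+1$ crossings and coloring group $(\Z/17)^r$. This already disproves conjecture~\ref{conj}.

\medskip

We now produce seeds. Put $R(d,j)$, $R(d',j')$, and $k\ge0$ single edges in parallel. By \eqref{eq:cyclic}, the coloring group is cyclic of order $dj'+d'j+kdd'$. If we arrange the same pieces in a cycle instead, it is cyclic of order $dj'+d'j+kjj'$. This gives the following seeds.
\[
\begin{array}{c|c|c|c}
\text{seed}&\text{kind}&\text{arrangement}&\text{coloring group}\\ \hline
A&[(2,3),(3,4)]&\text{parallel}&\Z/(17+6k)\\
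B&[(2,3),(3,2)]&\text{parallel}&\Z/(13+6k)\\
C&[(4,3),(3,4)]&\text{parallel}&\Z/(25+12k)\\
E&[(3,4),(4,5)]&\text{parallel}&\Z/(31+12k)\\
F&[(5,4),(4,3)]&\text{cycle}&\Z/(31+12k)
\end{array}
\]
Write $\bar B$ for the seed $B$ regarded as being of kind $[(3,2),(2,3)]$.

We need two more seeds. Let $P$, of kind $[(3,4),(3,2)]$, consist of $R(3,4)$, $R(3,2)$, and $k$ paths of length three, all in parallel. Let $s,t,\tau_1,\dotsc,\tau_k$ be the parameters of these rational tangles. Then $\Col(P)$ is given by
\[
3s=3t=3\tau_1=\dotsb=3\tau_k,\qquad 4s+2t+\tau_1+\dotsb+\tau_k=0.
\]
Multiplying the last equation by three gives $(6+k)\,3s=0$. So, $18+3k$ annihilates every parameter, and the modulus of $P$ divides $18+3k$. Let $Q$, of kind $[(4,3),(2,3)]$, consist of $R(4,3)$, $R(2,3)$, and $k$ triple edges arranged in a cycle. It leads to the same equations, so its modulus also divides $18+3k$.

In each of the following periodic sequences, consecutive seeds meet the hypothesis of corollary~\ref{cor:chain}. For $n$ in the stated range, we can choose $k$, separately for each seed, so that the seed has modulus dividing $n$.
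\begin{equation}\label{eq:words}
\begin{array}{l|l}
\text{sequence}&\text{range}\\ \hline
A,A,A,\dotsc&n\equiv5 \bmod 6,\quad n\ge17\\
B,C,B,C,\dotsc&n\equiv1\bmod12,\quad n\ge25\\
\bar B,E,F,\bar B,E,F,\dotsc&n\equiv7\bmod12,\quad n\ge31\\
P,Q,P,Q,\dotsc&n\equiv0\bmod3,\quad n\ge18
\end{array}
\end{equation}
The four ranges contain every odd $n\ge17$ other than $19$. A seed has more than one spanning tree, so its coloring group is non-trivial. Longer sequences therefore give larger groups, and we have shown the following.

\begin{prop}\label{prop:odd}
If $n\ge17$ is odd and $n\ne19$, then infinitely many biconnected planar graphs have modulus dividing $n$.
\end{prop}

For even $n$, we use the bridge whose arms are single edges. It does not split the coloring group, but the error has order at most two.

\begin{prop}\label{prop:even}
If $n\ge8$ is even, then infinitely many biconnected planar graphs have modulus dividing $n$.
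\end{prop}

\begin{proof}
Write $n=2m$ and $m=k+4$. Take $4$-cycles $C_1,\dotsc,C_r$, and call the two pairs of opposite vertices of each cycle its left and right {\it ports}. Let $C_0$ and $C_{r+1}$ be single edges, each having its pair of ends as its only port. For $i=0,\dotsc,r$, join the right port of $C_i$ to the left port of $C_{i+1}$ as follows.
\begin{itemize}
\item For $i$ even, identify the two ports, and add $k$ paths of length two between the resulting pair of vertices. This is a {\it parallel junction}.
\item For $i$ odd, identify one vertex of the first port with one vertex of the second. Connect the other two vertices by a string of $k$ double edges (identifying them if $k=0$). This is a {\it series junction}.
\end{itemize}
The resulting graph $G$ is built by repeatedly substituting tangles for edges, so it is biconnected and planar. We show that $n\nabla g=0$ for every $g\in\Col(G)$.

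Label one of the $4$-cycles as in the proof of proposition~\ref{prop:splice}, with differences $x,y,z,w$ along its edges. Equations \eqref{eq:arms} now read $x-y=z-w$ and $x+y+z+w=0$, whence $2(y+z)=0$. The cycle, together with everything attached at $b_1,b_2$, is a tangle with terminals $a_1,a_2$. For this tangle, $D=x-z$ and $J=x+y$, so
\begin{equation}\label{eq:two}
2J=2D.
\end{equation}
By symmetry, the same holds at the other port. It also holds for a single edge. Thus, at any junction, \eqref{eq:two} holds both for the tangle on the left and for the tangle on the right.

At a parallel junction, these two tangles have a common drop $D$. Let their currents be $J_1$ and $J_2$. The $k$ paths have parameters $\tau_l$ with $2\tau_l=D$, and $J_1+J_2+\sum\tau_l=0$. Doubling this equation gives $mD=0$, and so $n\tau_l=0$.

At a series junction, the two tangles and the $k$ double edges form a cycle and carry a common current $J$. Let the drops of the tangles be $D_1$ and $D_2$. The double edges have drops $\rho_l$ with $2\rho_l=J$, and $D_1+D_2+\sum\rho_l=0$. Doubling gives $mJ=0$, and so $n\rho_l=0$.

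This takes care of the added edges, and also of $C_0$ and $C_{r+1}$. Each $4$-cycle has one port, say $\{a_1,a_2\}$, at a parallel junction and the other at a series junction. The drop at the first is $\pm(x-z)$ and the current at the second is $\pm(x+z)$. Both are annihilated by $m$, so $nx=m(2x)=0$. By symmetry, $n$ annihilates $y$, $z$, and $w$ too.
\end{proof}

\section{The Main Result on Pockets}\label{sec-pockets}

Throughout this section, $G$ is a biconnected planar graph of modulus dividing $n$. By lemma~\ref{lem:junction}, $n\ge2$. We will show that a large side of $G$ contains a large side that carries no current. For the exceptional moduli, the types of these sides will turn out to be incompatible with lemma~\ref{lem:junction}.

Let $T$ be a side of $G$, with potential $\phi$ and type $(d,j)$. Call an edge of $T$ {\it live} if $\nabla\phi\ne0$ on it, and {\it dead} otherwise. A vertex of $T$ is {\it live} if it meets a live edge. By lemma~\ref{lem:max}, every edge of $T$ at a terminal is live. A live inner vertex, being harmonic, has both a higher and a lower neighbor. In particular, we can climb from any live vertex to $a$, so the live edges form a connected subgraph. By \eqref{eq:energy} and lemma~\ref{lem:junction},
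\begin{equation}\label{eq:live}
\#\{\text{live edges}\}\le n^2/4,\qquad \#\{\text{live vertices}\}\le n^2/4+1.
\end{equation}

Consider the equivalence relation on dead edges generated by sharing a vertex that is not live. Each class spans a connected subgraph $K$ on which $\phi$ has a constant value $v$. It contains no terminal, and it meets the rest of $G$ only at its live vertices. Since $G$ is biconnected, $K$ has at least two live vertices.

We claim it has exactly two. If it had three, it would not be a single edge, and its vertices that are not live would form a connected set adjacent to all three. By lemma~\ref{lem:max}, the sets $\{\phi>v\}$ and $\{\phi<v\}$ are connected, and they too are adjacent to all three. This is a $K_{3,3}$ minor, contrary to planarity.

Given two live vertices $u$ and $u'$, take the union of all the classes whose live vertices are $u$ and $u'$. If it is non-empty, we call it a {\it pocket} of $T$. A pocket is itself a side of $G$, with terminals $u$ and $u'$, and each dead edge lies in exactly one pocket.

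\begin{lemma}\label{lem:pocket}
Let $T$ be a side of $G$ of type $(d,j)$.

\textup{(a)} If $T$ has a pocket, then $d\ge2$ and $j\ge2$.

\textup{(b)} If $T$ has $m\ge n^2$ edges, then it has a pocket with at least $m/n^4$ edges.
\end{lemma}

\begin{proof}
(a) The terminals $u$ and $u'$ of the pocket are inner vertices of $T$ with a common integer value $v$. Since $0<v<d$, we have $d\ge2$. The edges leaving the set $\{\phi\ge v\}$ carry positive integer currents with sum $j$. There is one such edge at $u$ and another at $u'$, so $j\ge2$.

(b) By \eqref{eq:live}, at least $m/2$ edges are dead. There are at most $n^2$ live vertices, and hence at most $n^4/2$ pockets.
\end{proof}

Let us look closely at a side $T$ of type $(2,3)$ that has a pocket $Z$. Let $T'$ be the complement of $T$. We wish to find the type of the complement $Z'$ of $Z$.

Every inner vertex $u$ of $T$ has $\phi(u)=1$. By harmonicity, it has the same number $k_u$ of edges to $a$ as to $b$, and it is live exactly when $k_u>0$. If $T$ has $k_0$ edges from $a$ to $b$, then its current is
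\[
2k_0+\sum_u k_u=3.
\]
Both terminals of $Z$ are live, so $k_0=0$. There are two possibilities.

In the first, there are two live inner vertices $u$ and $u'$, with $k_u=1$ and $k_{u'}=2$. Then $Z$ is the only pocket. The function that is $0$ on $T'$, $2$ at $u$, and $-1$ at $u'$ is harmonic at the inner vertices of $Z'$. So, $Z'$ has type $(3,4)$.

In the second, there are three live inner vertices $u_1,u_2,u_3$, each with $k_u=1$. Say $Z$ has terminals $u_1$ and $u_2$. Let $\psi$ be the potential of $Z'$. The current that $\psi$ sends through $T'$ from $a$ to $b$ is $\kappa(\psi(a)-\psi(b))$ for some $\kappa>0$. Subtracting the equations of harmonicity at $a$ and at $b$ gives $(3+2\kappa)(\psi(a)-\psi(b))=0$. Hence, $\psi$ is constant on $T'$, and we shift $\psi$ so that this constant is $0$. Harmonicity at $a$ now says
\begin{equation}\label{eq:three}
\psi(u_1)+\psi(u_2)+\psi(u_3)=0.
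\end{equation}
If $u_3$ lies in no pocket, then $\psi(u_3)=0$ and $\psi(u_1)=-\psi(u_2)=\pm1$, so $Z'$ has type $(2,2)$.

Suppose instead that $u_3$ lies in a pocket. There cannot be pockets joining it to both $u_1$ and $u_2$, for then $a,b,u_1,u_2,u_3$ would give a $K_5$ minor of $G$. So, after relabeling, the only pocket besides $Z$ joins $u_2$ and $u_3$. By lemma~\ref{lem:max}, we may take $\psi(u_2)<0<\psi(u_1)$. Harmonicity at $u_3$ makes $\psi(u_3)$ a weighted average of $0$ and $\psi(u_2)$, with both weights positive. The values are integers, so $\psi(u_3)\le-1$ and $\psi(u_2)\le-2$. By \eqref{eq:three}, $\psi(u_1)\ge3$. The drop of $Z'$ is then at least $5$, and its current is $2\psi(u_1)\ge6$. We record the outcome.

\begin{lemma}\label{lem:23}
If $Z$ is a pocket of a side of type $(2,3)$, then the complement of $Z$ has type $(2,2)$, type $(3,4)$, or a type $(d,j)$ with $d\ge5$ and $j\ge6$.
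\end{lemma}

We can now prove finiteness.

\begin{prop}\label{prop:finite}
If $n\in\{1,\dotsc,7,9,11,13,15,19\}$, then only finitely many biconnected planar graphs have modulus dividing $n$.
\end{prop}

\begin{proof}
Suppose $G$ has more than $n^{4n^6+6}+1$ edges. Let $T_0$ be the complement of a single edge, and let $T_{i+1}$ be a largest pocket of $T_i$. By lemma~\ref{lem:pocket}, each step keeps at least the fraction $n^{-4}$ of the edges. Each step also discards at least one edge. After $n^6$ steps, we reach a splitting $G=T\cup T'$ in which both sides have at least $n^6$ edges.

Each side has a pocket, so the types $(d,j)$ and $(d',j')$ have all entries at least two. By lemma~\ref{lem:junction}, $n$ is divisible by $N=dj'+d'j$, a sum of two composite numbers. Such a sum is at least $8$ and is neither $9$ nor $11$. This disposes of $n\le7$, $n=9$, and $n=11$.

Let $n\in\{13,15,19\}$. Then $N=n$. As $n$ is odd, lemma~\ref{lem:junction} shows that no side of $G$ has type $(2,2)$. We claim that $T$ or $T'$ has type $(2,3)$ or $(3,2)$. If not, each of the two types is, entry by entry, at least one of $(2,4)$, $(3,3)$, and $(4,2)$. This forces $N\ge16$, and so $N=19$. The only ways to write $19$ as a sum of two composite numbers are $2\cdot2+3\cdot5$ and $3\cdot3+2\cdot5$. In both, one of the two types has entries $2$ and $3$. This proves the claim.

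Passing to the planar dual if necessary, we may assume that $T$ has type $(2,3)$. By lemma~\ref{lem:pocket}, it has a pocket $Z$ with at least $n^2$ edges, and $Z$ in turn has a pocket. So, the type $(d'',j'')$ of $Z$ has both entries at least two, and it is not $(2,2)$. Now apply lemma~\ref{lem:junction} to $Z$ and its complement, whose type is given by lemma~\ref{lem:23}.
\begin{itemize}
\item The type $(2,2)$ has been excluded.
\item If the type is $(3,4)$, then $4d''+3j''$ divides $n$. But this number is $17$, $18$, or at least $20$.
\item If the type is at least $(5,6)$, then $n\ge5\cdot2+6\cdot2=22$.
\end{itemize}
Each case is impossible for $n\in\{13,15,19\}$.
\end{proof}

\section{The Proof of the Theorems}\label{sec-proofs}

Propositions~\ref{prop:odd} and~\ref{prop:even} give infinite families for every $n$ outside the list in theorem~\ref{thm:main}, and proposition~\ref{prop:finite} gives finiteness for every $n$ in the list. With the dictionary of Section~\ref{sec-prelim}, this proves theorem~\ref{thm:main}.

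For the realization theorem, we need seeds of a single kind with every large cyclic coloring group. We use the equidistribution of modular inverses, a consequence of Weil's bound for Kloosterman sums (see \cite{Shpar}). In the form we need, it says that if $I$ and $I'$ are fixed subintervals of $(0,1)$ of positive length, then, for all sufficiently large $n$, there are integers $q$ and $q'$ with $q/n\in I$, $q'/n\in I'$, and $qq'\equiv-1\bmod n$.

\begin{lemma}\label{lem:seed}
For all sufficiently large $n$, there is a seed of kind $[(2,3),(3,4)]$ with coloring group $\Z/n$.
\end{lemma}

\begin{proof}
Adding an edge in parallel or in series multiplies the type, written as a column, by $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Every matrix $M\in SL_2(\Z)$ with non-negative entries is a product of these two. Apply the corresponding operations to $R(2,3)$, and glue the result to $R(3,4)$. By \eqref{eq:cyclic}, we obtain a seed whose coloring group is cyclic of order $(4,3)\,M\,(2,3)^\intercal$. This number is the upper left entry of $XMY$, where
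\[
X=\begin{pmatrix}4&3\\1&1\end{pmatrix},\qquad Y=\begin{pmatrix}2&1\\3&2\end{pmatrix}.
\]

Choose $q$ and $q'$ with $qq'\equiv-1\bmod n$ such that $x=q'/n\in[0.27,0.31]$ and $y=q/n\in[0.55,0.6]$. Set
\[
M=X^{-1}\begin{pmatrix}n&q\\q'&(qq'+1)/n\end{pmatrix}Y^{-1}
=n\begin{pmatrix}1-3x\\4x-1\end{pmatrix}\begin{pmatrix}2-3y&2y-1\end{pmatrix}
+\frac1n\begin{pmatrix}9&-6\\-12&8\end{pmatrix}.
\]
Then $M\in SL_2(\Z)$, and the upper left entry of $XMY$ is $n$. The four factors $1-3x$, $4x-1$, $2-3y$, and $2y-1$ are at least $0.07$, so $M$ has positive entries when $n$ is large.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:realize}]
The integers in part (a) are covered by the first three rows of \eqref{eq:words}. In those rows, every seed can be taken to have coloring group exactly $\Z/n$. Apply corollary~\ref{cor:chain} to the first $k$ seeds of the sequence. The group has odd order, so the link is a knot.

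For part (b), apply corollary~\ref{cor:chain} to the seeds that lemma~\ref{lem:seed} provides for $n_1,\dotsc,n_k$. This is possible since $(3,4)$ and $(2,3)$ are partners.
\end{proof}

It remains to treat polyhedral diagrams.

\begin{proof}[Proof of theorem~\ref{thm:poly}]
Let the Tait graph $G$ have $V$ vertices and $F$ faces, and let $T$ be the complement of one edge. A vertex of $T$ that is not live is an inner vertex of a pocket. The two terminals of that pocket would separate it from the terminals of $T$, contradicting $3$-connectivity. So, every vertex is live, and \eqref{eq:live} gives $V\le n^2/4+1$. The dual of $G$ is also simple and $3$-connected, and it has the same modulus, so $F\le n^2/4+1$. By Euler's formula, the number of crossings is $V+F-2\le n^2/2$.
\end{proof}

\noindent\textbf{Remark:}
Planarity is essential in theorem~\ref{thm:poly}. Take a row of three-vertex sets $L_1,\dotsc,L_r$, with $r\ge2$, and join each vertex of $L_i$ to each vertex of $L_{i+1}$. This graph is simple and $3$-connected. A function with sum zero supported on one $L_i$ is an eigenvector of $\Delta$ with eigenvalue $3$ or $6$. The indicator function of $L_1\cup\dotsb\cup L_i$ has Laplacian $3(1_{L_i}-1_{L_{i+1}})$. For $u\in L_i$ and $u'\in L_{i+1}$, write
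\[
\delta_u-\delta_{u'}=\bigl(\delta_u-\tfrac13 1_{L_i}\bigr)+\tfrac13\bigl(1_{L_i}-1_{L_{i+1}}\bigr)-\bigl(\delta_{u'}-\tfrac13 1_{L_{i+1}}\bigr).
\]
Each term is the Laplacian of a function with values in $\frac1{18}\Z$, so the modulus divides $18$ for every $r$.

Our proof of proposition~\ref{prop:finite} also uses planarity. We have not determined whether there are infinitely many non-planar biconnected graphs of modulus dividing $n$ for $n\in\{4,5,6,7,9,11,13,15,19\}$.

\end{document}
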